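\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}

\title{Classification of Subset-Sum Density Limit Sets\\ in Countable Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a countably infinite abelian group with an increasing F{\o}lner sequence $(\Phi_i)$, for instance a filtration by finite subgroups, and let $q:=\limsup|\Phi_{i+1}|/|\Phi_i|$. We determine all sets of subsequential limits of
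\[
\left(\frac{|\PP(A)\cap\Phi_i|}{|\Phi_i|}\right)_{i\geq1},
\]
where $\PP(A)$ is the set of finite subset sums of $A\subseteq G$. If $2G$ is infinite, they are exactly the nonempty closed subsets of $[0,1]$ whose gaps $(a,b)$ satisfy $b/q\leq a$ and $(1-a)/q\leq1-b$. If $2G$ is finite, the sequence always converges, and its limit is a rational number independent of $(\Phi_i)$. Hegyv\'ari, Pham and Xue had realized all closed intervals along filtrations of locally finite groups with $2G$ infinite. We also extend their theorem to every F{\o}lner sequence, increasing or not, in every countable abelian group with $2G$ infinite. Finally, we characterize the filtrations along which subset sums reproduce the whole density sequence of every subset of $G$, up to an error tending to zero.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Throughout, $G$ is a countably infinite abelian group, and $2G:=\{2g:g\in G\}$. The subset-sum set of $A\subseteq G$ is
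\[
\PP(A):=\{\Sigma(F):\,F\subseteq A\text{ finite}\},\qquad \Sigma(F):=\sum_{a\in F}a,
\]
where $\Sigma(\varnothing)=0$.

Ruzsa \cite{Ruzsa91} asked whether the lower and upper asymptotic densities of $\PP(A)$, for $A\subseteq\N$, can be any two numbers $0\leq\alpha\leq\beta\leq1$, and Hegyv\'ari \cite{Heg95} showed that they can. Hegyv\'ari, Pham and Xue recently studied this problem in locally finite groups. There, density is measured along a \emph{filtration} $G_\bullet=(G_i)_{i\geq1}$, that is, an increasing chain of finite subgroups with union $G$. Their main result is the following \cite[Theorem~1.3]{HPX26}.

\begin{theorem}[Hegyv\'ari--Pham--Xue, 2026]\label{thm:HPX}
Suppose that $|2G|=\infty$ and that $G_\bullet$ is a filtration of $G$. Then each interval $[\alpha,\beta]\subseteq[0,1]$ is the set of subsequential limits of $|\PP(A)\cap G_i|/|G_i|$ for some $A\subseteq G$.
\end{theorem}

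Along a filtration, the density can jump from one level to the next, so its limit set has no reason to be connected. Theorem~\ref{thm:HPX} therefore leaves open which sets occur. We answer this question for every filtration, and we do so without assuming local finiteness.

\subsection{F{\o}lner sequences and the main results}

A sequence $\Phi=(\Phi_i)_{i\geq1}$ of nonempty finite subsets of $G$ is a \emph{F{\o}lner sequence} if $|(\Phi_i+g)\triangle\Phi_i|=o(|\Phi_i|)$ for every $g\in G$. As $G$ is infinite, this forces $|\Phi_i|\to\infty$. For $X,A\subseteq G$, put
\[
d_i(X):=\frac{|X\cap\Phi_i|}{|\Phi_i|},\qquad
\LL_\Phi(A):=\bigl\{\text{subsequential limits of }\bigl(d_i(\PP(A))\bigr)_{i\geq1}\bigr\}.
\]
We call $\Phi$ \emph{increasing} if $\Phi_i\subseteq\Phi_{i+1}$ for all $i$. In that case we set
\[
q(\Phi):=\limsup_{i\to\infty}\frac{|\Phi_{i+1}|}{|\Phi_i|}\in[1,\infty],
\]
with the convention $1/\infty=0$. A filtration is an increasing F{\o}lner sequence, and $q(G_\bullet)=\limsup[G_{i+1}:G_i]\geq2$.

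A \emph{gap} of a closed set $K\subseteq[0,1]$ is an interval $(a,b)$ with $a<b$, $a,b\in K$ and $(a,b)\cap K=\varnothing$. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Suppose that $|2G|=\infty$. Let $\Phi$ be an increasing F{\o}lner sequence in $G$, and let $q:=q(\Phi)$. For $K\subseteq[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K=\LL_\Phi(A)$ for some $A\subseteq G$.
\item[(ii)] $K$ is the set of subsequential limits of $(d_i(X))_{i\geq1}$ for some $X\subseteq G$.
\item[(iii)] $K$ is nonempty and closed, and every gap $(a,b)$ of $K$ satisfies
\begin{equation}\label{eq:gap}
\frac bq\leq a\qquad\text{and}\qquad\frac{1-a}{q}\leq1-b.
\end{equation}
\end{enumerate}
\end{theorem}

Thus subset-sum sets have exactly the same limit sets as arbitrary sets. Theorem~\ref{thm:HPX} is the case in which $\Phi$ is a filtration and $K$ has no gaps. When $|2G|=\infty$, we now see that the middle-thirds Cantor set occurs along every filtration, and that all nonempty closed sets occur precisely when the indices $[G_{i+1}:G_i]$ are unbounded.

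The equivalence of (i) and (ii) can fail if $\Phi$ is not increasing; see Section~\ref{sec:nonnested}. For intervals, however, no assumption on the F{\o}lner sequence is needed.

\begin{theorem}\label{thm:folner}
Suppose that $|2G|=\infty$, and let $\Phi$ be any F{\o}lner sequence in $G$. For all $0\leq\alpha\leq\beta\leq1$, there is $A\subseteq G$ with $\LL_\Phi(A)=[\alpha,\beta]$.
\end{theorem}

For finite $2G$, it follows from \cite[Theorem~1.4]{HPX26} that the upper density of $\PP(A)$ along a filtration is at most $|2G|$ times its lower density. We show that the two densities are equal. This completes the classification.

\begin{theorem}\label{thm:finite}
Suppose that $|2G|<\infty$. For every $A\subseteq G$, there is a number $\delta(A)$ such that $\LL_\Phi(A)=\{\delta(A)\}$ for every F{\o}lner sequence $\Phi$. The values taken by $\delta(A)$ are exactly $0$ and the fractions
\[
\frac{|\PP(C)|}{|H|},\qquad 2G\leq H\leq G,\quad |H|<\infty,\quad C\subseteq H.
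\]
\end{theorem}

Beyond the limit set, one can try to prescribe the density sequence itself. Here an algebraic obstruction appears, and it involves the prime $3$ as well as the prime $2$. Let $G_\bullet$ be a filtration, with repeated terms deleted. Call a level $i\geq2$ \emph{exceptional} if $G_i/G_{i-1}$ has order $3$ or is an elementary abelian $2$-group.

\begin{theorem}\label{thm:sequences}
Let $G_\bullet$ be a strictly increasing filtration of $G$, and take $\Phi=G_\bullet$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $X\subseteq G$, there is $A\subseteq G$ with $d_i(\PP(A))-d_i(X)\to0$.
\item[(ii)] The group $2G$ is infinite, and either the indices $[G_i:G_{i-1}]$ are unbounded or there are arbitrarily long runs of consecutive nonexceptional levels.
\end{enumerate}
\end{theorem}

For the coordinate filtration of $\bigoplus_{n\geq1}\Z/p\Z$, with $p$ prime, these conditions hold exactly when $p\geq5$.

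\subsection{Relation to previous work}

The closest work is \cite{HPX26}, to which we owe the formulation in terms of limit sets and the dichotomy governed by $2G$. Its proof of Theorem~\ref{thm:HPX} passes to one of four types of quotient and builds explicit blocks there, arranged so that later blocks create no sums at earlier levels. Our construction works in the opposite way: sums at a given level are produced by cancellation between elements chosen much later. It does not use Theorem~\ref{thm:HPX}. Our proof of Theorem~\ref{thm:finite} does borrow two ideas from \cite{HPX26}. One is the use of linear algebra in $G/2G$. The other is the subgroup of elements representable outside every finite part of $A$, from \cite[Section~7]{HPX26}, of which we use a signed variant.

On the integers, sufficient conditions for $\PP(A)$ to have a density were given by Ruzsa \cite{Ruzsa91} and by Hegyv\'ari, Hennecart and Pach \cite{HHP19}. For $G=\Z$ our sets contain elements of both signs, so Theorem~\ref{thm:folner} does not imply the theorem of \cite{Heg95} on subsets of $\N$. Density problems for ordinary sumsets are studied in \cite{BH20,HHP19,Leo26}. Two standard devices from this literature appear below: prescribing densities through Bohr sets, as in \cite{BH20}, and changing a set in small steps until a target is crossed, as in \cite{HHP19,HPX26}.

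\subsection{Outline of the proofs}

We approximate $\PP(A)$ by sets $\PP(C)+T$. Here $C$ is the finite part of $A$ chosen so far, and $T$ is an arbitrary set containing $0$, which records the sums still to be supplied by the rest of $A$. The freedom in $T$ lets us steer the density. The difficulty is to turn the elements of $T$ into actual subset sums.

To deal with one element $t\in T$, we adjoin $-e$ and $e+t$ to $C$ and replace $T$ by $\{0\}\cup(e+T)$. The effect is described by the identity
\begin{equation}\label{eq:identity}
\{0,t,-e,e+t\}+\bigl(\{0\}\cup(e+T)\bigr)
=\{0,t,-e,e+t\}\cup T\cup\bigl(T+\{e,e+t,2e+t\}\bigr).
\end{equation}
Now $t$ is an actual subset sum, and all of $T$ is retained. The three extra translates add little density if, outside a finite set, $T$ is a Bohr set having $e$ and $t$ as almost periods. After finitely many deletions from $T$, they also avoid any given finite set. This step requires both $e$ and $2e$ to lie outside a prescribed finite set, and that is where $|2G|=\infty$ is used. Alternating it with changes of the Bohr set proves Theorems~\ref{thm:main} and~\ref{thm:folner}.

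For Theorem~\ref{thm:sequences}, the same step has to be performed at a single level, while following a given density sequence. Condition (ii) supplies suitable levels. For Theorem~\ref{thm:finite}, a random switching argument shows that $\PP(A)$ differs by a set of density zero from a set that has equally many points in all cosets of a finite subgroup.

\subsection{Organization of the paper}

Section~\ref{sec:basic} contains the basic lemmas, and Section~\ref{sec:construction} contains the main construction. Theorems~\ref{thm:main}, \ref{thm:folner} and~\ref{thm:finite} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sequences} in Section~\ref{sec:sequences}. We close with examples in Section~\ref{sec:examples} and a question in Section~\ref{sec:question}.

\section{Basic lemmas for models and densities}\label{sec:basic}

\subsection{Models}

A \emph{model} is a pair $(C,T)$ of subsets of $G$ with $C$ finite and $0\in T$. It \emph{represents} the set $\PP(C)+T$.

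\begin{lemma}\label{lem:limit}
Let $g_1,g_2,\ldots$ enumerate $G$, and let $W_1\subseteq W_2\subseteq\cdots$ be subsets of $G$ with $g_m\in W_m$. Let $(C_m,T_m)$ be models representing sets $S_m$. Suppose that, for every $m\geq1$,
\[
C_m\subseteq C_{m+1},\qquad S_{m+1}\cap W_m=S_m\cap W_m,\qquad
g_m\in S_m\ \Longrightarrow\ g_m\in\PP(C_{m+1}).
\]
Then $A:=\bigcup_mC_m$ satisfies $\PP(A)\cap W_m=S_m\cap W_m$ for every $m$.
\end{lemma}

\begin{proof}
Let $g_k\in W_m$. Whether $g_k\in S_l$ does not depend on $l$ for $l\geq\min\{k,m\}$. If $g_k\in S_m$, then $g_k\in S_k$, and hence $g_k\in\PP(A)$. If $g_k\in\PP(A)$, then $g_k\in\PP(C_l)\subseteq S_l$ for all large $l$, and hence $g_k\in S_m$.
\end{proof}

\subsection{Uniform sets and boundaries}

Fix a F{\o}lner sequence $\Phi$. For every nonempty finite $F\subseteq G$, we have
\begin{equation}\label{eq:average}
\sup_{Y\subseteq G}\left|d_i(Y)-\frac1{|\Phi_i|}\sum_{x\in\Phi_i}\frac{|Y\cap(x+F)|}{|F|}\right|
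\leq\max_{f\in F}\frac{|(\Phi_i+f)\triangle\Phi_i|}{|\Phi_i|}\longrightarrow0.
\end{equation}
We say that $Y\subseteq G$ is \emph{$(c,\eps)$-uniform} if
\[
\limsup_{i\to\infty}\,\sup_{x\in G}|d_i(Y-x)-c|<\eps.
\]
This property is unaffected by finite changes of $Y$. It passes to any set lying between two $(c,\eps)$-uniform sets.

\begin{lemma}\label{lem:bohr}
Suppose that $|2G|=\infty$. Let $H\subseteq G$ be finite, $c\in[0,1]$ and $\eps>0$. There are $(c,\eps)$-uniform sets $B\subseteq B^+$ and a set $E\ni0$ such that
\[
B+H+E+E\subseteq B^+\qquad\text{and}\qquad\{2e:e\in E\}\text{ is infinite}.
\]
\end{lemma}

\begin{proof}
In both cases below, finitely many translates of $E$ cover $G$. Then finitely many translates of $\{2e:e\in E\}$ cover $2G$, which gives the last assertion.

Suppose first that $G$ has bounded exponent. Then $G/\langle H\rangle$ is infinite, and it is a direct sum of finite cyclic groups \cite[Theorem~17.2]{Fuchs}. Hence $G$ has a subgroup $E\supseteq H$ of finite index $k>1/\eps$. Let $B=B^+$ be a union of $\lfloor ck\rfloor$ cosets of $E$. Uniformity follows from \eqref{eq:average}, with $F$ a transversal of $E$.

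Now suppose that $G$ has unbounded exponent. Since characters separate points, so does the compact group $\widehat G$ of homomorphisms $G\to\mathbb R/\Z$. Put $\delta:=\eps/8$, and let
\[
\mathcal U:=\{\chi\in\widehat G:\ \|\chi(h)\|<\delta\text{ for all }h\in H\},
\]
where $\|\cdot\|$ is the distance to $0$. Finitely many translates of $\mathcal U$ cover $\widehat G$. If all elements of $\mathcal U$ had order at most $k$, then $k!\,\widehat G$ would be finite, and $\widehat G$ would have bounded exponent. So some $\chi\in\mathcal U$ has $|\chi(G)|>1/\delta$. Reading intervals modulo $1$, define
\[
B:=\chi^{-1}([0,c]),\qquad B^+:=\chi^{-1}([-3\delta,c+3\delta]),\qquad E:=\{e:\|\chi(e)\|<\delta\}.
\]
The required inclusion is clear. Dividing the circle into arcs shorter than $\delta$ shows that finitely many translates of $E$ cover $G$.

For any sequence $(x_i)$ in $G$, the sets $x_i+\Phi_i$ form a F{\o}lner sequence, so the averages over them of any nontrivial complex character tend to $0$. By Weyl's criterion, the values of $\chi$ on $x_i+\Phi_i$ equidistribute in the closure of $\chi(G)$. This closure is the circle or a finite subgroup of order greater than $1/\delta$, so its Haar measure gives each arc its length up to an error of at most $\delta$. As $7\delta<\eps$, both $B$ and $B^+$ are $(c,\eps)$-uniform.
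\end{proof}

For $D,F\subseteq G$, let $\partial_FD$ be the set of $x\in G$ such that $x+F$ meets both $D$ and $G\setminus D$.

\begin{lemma}\label{lem:boundary}
Let $F\subseteq G$ be finite, and let $\eps>0$. There is $i_0$ such that every finite subset of $G$ lies in a finite set $D$ satisfying $d_i(\partial_FD)<\eps$ for all $i\geq i_0$.
\end{lemma}

\begin{proof}
Identify $\Gamma:=\langle F\rangle$ with $\Z^r\times\Gamma_0$, where $\Gamma_0$ is finite. Put $\Lambda_n:=\{-n,\ldots,n\}^r\times\Gamma_0$. Fix $k$ with $F\subseteq\Lambda_k$, and $L$ with $4kr/(2L+1)<\eps/2$.

Every finite set lies in a set $D=\{y_1,\ldots,y_s\}+\Lambda_n$, where $n\geq k$ and the $y_j$ belong to distinct cosets of $\Gamma$. If $x\in\partial_FD$, then $x\in y_j+\Gamma$ for some $j$, and one of the $r$ integer coordinates of $x-y_j$ has absolute value in $(n-k,n+k]$. Hence $\partial_FD$ occupies a proportion at most $4kr/(2L+1)$ of each translate of $\Lambda_L$. Apply \eqref{eq:average} to the set $\Lambda_L$, which does not depend on $D$.
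\end{proof}

\section{Subset sums along F{\o}lner sequences}\label{sec:construction}

In this section $|2G|=\infty$, and $\Phi$ is a F{\o}lner sequence. Our goal is the following statement, which contains the existence parts of Theorems~\ref{thm:main} and~\ref{thm:folner}.

\begin{proposition}\label{prop:realization}
Let $K\subseteq[0,1]$ be nonempty and closed. Suppose that $K$ has no gaps, or that $\Phi$ is increasing and all gaps of $K$ satisfy \eqref{eq:gap} with $q=q(\Phi)$. Then $K=\LL_\Phi(A)$ for some $A\subseteq G$.
\end{proposition}

\subsection{Absorbing one element}

\begin{lemma}\label{lem:absorb}
Let $(C,T)$ be a model representing $S$, and let $t\in T$. Put $P:=\PP(C)$ and $H:=P+\{0,t\}$. Let $B,B^+,E$ be as in Lemma~\ref{lem:bohr} for $H,c,\eps$, and suppose that $T\triangle B$ is finite. Then, for every finite $W\subseteq G$, there is a model $(C',T')$ representing a $(c,\eps)$-uniform set $S'$ such that
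\[
C\subseteq C',\qquad P+t\subseteq\PP(C'),\qquad S'\cap W=S\cap W,
\]
and $|d_i(S')-d_i(S)|\leq3\eps$ for all $i\geq1$.
\end{lemma}

\begin{proof}
The sets $B\setminus S$ and $S\setminus B^+$ are finite. In particular, there is $i_0$ such that $d_i(B^+\setminus S)<2\eps$ for $i\geq i_0$. Enlarge $W$ to a finite set containing $C$, the element $0$, and every $\Phi_i$ with $i<i_0$. Define the finite sets
\[
U:=W-H,\qquad V:=H\cup(P+U)\cup\bigl(H+(T\setminus B)\bigr).
\]
Choose $e\in E$ so that
\[
R:=V+\{\pm e,\pm2e\}
\]
misses $W$ and misses each of the finitely many $\Phi_i$ with $|\Phi_i|\leq4|V|/\eps$. These requirements exclude only elements $e$ whose doubles lie in a certain finite set, so such a choice exists. Since $|R|\leq4|V|$, we have $d_i(R)\leq\eps$ for every $i$.

The elements $-e$, $e+t$ and $2e+t$ belong to $R$. Hence $-e$ and $e+t$ are distinct and lie outside $C$. Put
\[
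T^*:=T\setminus\bigl(U-\{e,2e\}\bigr),\qquad C':=C\cup\{-e,e+t\},\qquad T':=\{0\}\cup(e+T^*).
\]
Then $\PP(C')=P+\{0,t,-e,e+t\}$, which contains $P+t$. By \eqref{eq:identity},
\[
S'=H\cup\bigl(P+\{-e,e+t\}\bigr)\cup(P+T^*)\cup Y,\qquad Y:=P+T^*+\{e,e+t,2e+t\}.
\]
The sets $H$ and $P+T^*$ lie in $S$, while $P+\{-e,e+t\}$ and $P+(T\setminus T^*)$ lie in $R$. Therefore
\[
S\setminus S'\subseteq R,\qquad S'\setminus S\subseteq R\cup Y.
\]
Now $Y\subseteq H+T^*+\{e,2e\}$. The definition of $T^*$ shows that $Y$ misses $W$, so $S'\cap W=S\cap W$. In particular, $d_i(S')=d_i(S)$ for $i<i_0$.

Splitting $T^*$ into its parts inside and outside $B$ shows that $Y\subseteq B^+\cup R$. Thus
\[
S'\triangle S\subseteq(B^+\setminus S)\cup R,
\]
which gives the density estimate for $i\geq i_0$. Finally, $B\setminus S'$ and $S'\setminus B^+$ are finite, so $S'$ is $(c,\eps)$-uniform.
\end{proof}

\subsection{Changing the density}

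For $c,c'\in[0,1]$, define
\[
\kappa(c,c'):=
\begin{cases}
0,&\text{if $\Phi$ is increasing and }\ \dfrac{c}{q(\Phi)}\leq c'\leq1-\dfrac{1-c}{q(\Phi)},\\[2mm]
|c-c'|,&\text{otherwise}.
\end{cases}
\]
In the first case, the next lemma moves the density from about $c$ to about $c'$ in a single step of the sequence $\Phi$.

\begin{lemma}\label{lem:transition}
Let $(C,T)$ be a model representing a $(c,\eps)$-uniform set $S$, and put $P:=\PP(C)$. Let $B\subseteq G$ be such that $Y:=P+B$ is $(c',\eps)$-uniform, and let $D_0\ni0$ be finite. There is a set $T'$, agreeing with $T$ on $D_0$ and with $B$ outside a finite set, such that $S':=P+T'$ satisfies, for every $i$,
\[
d_i(S')=d_i(S)\qquad\text{or}\qquad|d_i(S')-c'|\leq\kappa(c,c')+6\eps.
\]
\end{lemma}

\begin{proof}
We first obtain the bound $|c-c'|+3\eps$ for arbitrary $\Phi$. Take $F:=\Phi_j$ with $j$ so large that, in every translate of $F$, the relative densities of $S$ and $Y$ are within $\eps$ of $c$ and $c'$, respectively. Let $i_0$ be given by Lemma~\ref{lem:boundary} for $F-P$ and $\eps$. Increase it so that the error in \eqref{eq:average} for $F$ is below $\eps$ when $i\geq i_0$. Choose $D$ as in that lemma, containing $D_0$ and all sets $\Phi_i-P$ with $i<i_0$. Put
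\[
T':=(T\cap D)\cup(B\setminus D).
\]
Then $d_i(S')=d_i(S)$ for $i<i_0$. If $x\notin\partial_{F-P}D$, then $S'\cap(x+F)$ equals $S\cap(x+F)$ or $Y\cap(x+F)$. So \eqref{eq:average} gives $|d_i(S')-c'|\leq|c-c'|+3\eps$ for $i\geq i_0$.

It remains to treat the first case in the definition of $\kappa$. With $q:=q(\Phi)$, write
\[
c'=\frac cq+\Bigl(1-\frac1q\Bigr)s,\qquad s\in[0,1].
\]
Lemma~\ref{lem:bohr}, with $H=P$, gives a set $B_1$ such that $Y_1:=P+B_1$ is $(s,\eps)$-uniform. Let $n\to\infty$ along a sequence for which $|\Phi_{n+1}|/|\Phi_n|\to q$, and define
\begin{align*}
\widetilde T&:=(T\cap\Phi_n)\cup\bigl(B_1\cap(\Phi_{n+1}\setminus\Phi_n)\bigr)\cup(B\setminus\Phi_{n+1}),\\
\widetilde S&:=(S\cap\Phi_n)\cup\bigl(Y_1\cap(\Phi_{n+1}\setminus\Phi_n)\bigr)\cup(Y\setminus\Phi_{n+1}).
\end{align*}
Let $T'$ agree with $T$ on $D:=D_0\cup(\Phi_n-P)$ and with $\widetilde T$ elsewhere. Then $S'\cap\Phi_n=S\cap\Phi_n$, so $d_i(S')=d_i(S)$ for $i\leq n$.

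We have $T'\triangle\widetilde T\subseteq D\setminus\Phi_n$ and
$(P+\widetilde T)\triangle\widetilde S\subseteq\partial_{-P}\Phi_n\cup\partial_{-P}\Phi_{n+1}$. The F{\o}lner property therefore gives $|S'\triangle\widetilde S|=o(|\Phi_{n+1}|)$. For large $n$ and all $i\geq n+1$, uniformity shows that $|\widetilde S\cap\Phi_i|$ is within $5\eps|\Phi_i|$ of
\[
c|\Phi_n|+s\bigl(|\Phi_{n+1}|-|\Phi_n|\bigr)+c'\bigl(|\Phi_i|-|\Phi_{n+1}|\bigr)
=c'|\Phi_i|+o(|\Phi_{n+1}|).
\]
The $o$-terms do not depend on $i$. A sufficiently large $n$ thus gives $|d_i(S')-c'|\leq6\eps$ for all $i\geq n+1$.
\end{proof}

\subsection{Construction of the density sequence}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
For $k\geq1$, divide $[0,1]$ into $k$ closed intervals of length $1/k$. In each one that meets $K$, mark the least and the greatest point of $K$. Every point of $K$ is within $1/k$ of a marked point. Two consecutive marked points either bound a gap of $K$ or differ by at most $1/k$. List the marked points from $\min K$ up to $\max K$ and back down, and concatenate these lists for $k=1,2,\ldots$. We obtain a sequence $(c_m)$ in $K$ whose set of subsequential limits is $K$. Condition \eqref{eq:gap} gives $\kappa(a,b)=\kappa(b,a)=0$ for every gap $(a,b)$. Hence
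\[
\kappa_m:=\kappa(c_m,c_{m+1})\longrightarrow0.
\]

Enumerate $G$ as $g_1,g_2,\ldots$. We construct models $(C_m,T_m)$ representing $(c_m,1/m)$-uniform sets $S_m$. Start with $C_1:=\varnothing$ and a $(c_1,1)$-uniform set $T_1\ni0$, which exists by Lemma~\ref{lem:bohr}. Put $i_0:=0$.

Given $(C_m,T_m)$, choose $i_m>i_{m-1}$ such that $|d_i(S_m)-c_m|<1/m$ for $i\geq i_m$, and put
\[
W_m:=\{g_1,\ldots,g_m\}\cup\bigcup_{i\leq i_m}\Phi_i,\qquad P:=\PP(C_m).
\]
If $g_m\in S_m$, choose $t\in T_m$ with $g_m\in P+t$. Otherwise let $t:=0$. Take $B,B^+,E$ from Lemma~\ref{lem:bohr} for the set $P+\{0,t\}$, the density $c_{m+1}$ and the error $1/(m+1)$. Since $B\subseteq P+B\subseteq B^+$, the set $P+B$ is $(c_{m+1},1/m)$-uniform.

Apply Lemma~\ref{lem:transition} with $\eps=1/m$ and $D_0=(W_m-P)\cup\{0,t\}$. The resulting model $(C_m,T')$ represents a set that agrees with $S_m$ on $W_m$. Moreover, $t\in T'$ and $T'\triangle B$ is finite. We may therefore apply Lemma~\ref{lem:absorb} to it, with $W=W_m$, and we call the outcome $(C_{m+1},T_{m+1})$. The set $S_{m+1}$ is $(c_{m+1},1/(m+1))$-uniform. The two lemmas also give
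\begin{equation}\label{eq:close}
\operatorname{dist}\bigl(d_i(S_{m+1}),\{c_m,c_{m+1}\}\bigr)\leq\kappa_m+\frac9m\qquad(i\geq i_m).
\end{equation}

The hypotheses of Lemma~\ref{lem:limit} hold by construction. So $A:=\bigcup_mC_m$ satisfies $d_i(\PP(A))=d_i(S_m)$ whenever $i\leq i_m$. Using \eqref{eq:close} for $i_m\leq i\leq i_{m+1}$, we see that the distance from $d_i(\PP(A))$ to $K$ tends to $0$. Thus $\LL_\Phi(A)\subseteq K$. The reverse inclusion follows from $|d_{i_m}(\PP(A))-c_m|<1/m$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:folner} and~\ref{thm:finite}}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:folner}]
Proposition~\ref{prop:realization} gives Theorem~\ref{thm:folner} and the implication (iii)$\Rightarrow$(i) of Theorem~\ref{thm:main}. The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii). Then $K$ is nonempty and closed, and there is nothing more to prove if $q=\infty$. Let $q<\infty$, let $(a,b)$ be a gap of $K$, and let $0<\eps<(b-a)/2$. For all large $i$, we have $d_i(X)\leq a+\eps$ or $d_i(X)\geq b-\eps$, and each alternative occurs infinitely often. So there are arbitrarily large $i$ for which
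\[
a+\eps\geq d_{i+1}(X)\geq\frac{|\Phi_i|}{|\Phi_{i+1}|}\,d_i(X)\geq\frac{b-\eps}{q+\eps}.
\]
Letting $\eps\to0$ gives $a\geq b/q$. The same argument for $G\setminus X$ gives $1-b\geq(1-a)/q$.
\end{proof}

For Theorem~\ref{thm:finite}, we use a result of Chang, Chen, Qu, Wang and Zhang \cite{CCQWZ11}, whose zero-sum case goes back to Olson \cite{Olson69}. Let $D(N)$ be the Davenport constant of a finite abelian group $N$. The result says that, in a sequence of $n$ elements of $N$, the number of index sets with a given sum is either $0$ or at least $2^{n-D(N)+1}$. Since $D(N)\leq|N|$, it has the following consequence.

\begin{lemma}\label{lem:olson}
Let $N$ be a finite abelian group. A uniformly random subsequence of a finite sequence in $N$ has each attainable sum with probability at least $2^{-|N|}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $N:=2G$, and let $\pi:G\to V:=G/N$ be the projection onto the $\F_2$-vector space $V$. Fix $A\subseteq G$, and define
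\[
R:=N\cap\bigcap_{\substack{D\subseteq A\\ D\text{ finite}}}\bigl(\PP(A\setminus D)-\PP(A\setminus D)\bigr).
\]
This set contains $0$. It is closed under addition, because representations of two of its elements can be chosen on disjoint parts of $A\setminus D$. So $R$ is a subgroup of the finite group $N$. By the finiteness of $N$, we can also fix a finite $D\subseteq A$ such that $T:=\PP(A\setminus D)$ satisfies $(T-T)\cap N=R$. Consequently,
\begin{equation}\label{eq:fibre}
(T+R)\cap(x+N)=x+R\qquad(x\in T).
\end{equation}

\textsc{Step 1.} We show that $M:=(T+R)\setminus T$ has density zero along every F{\o}lner sequence.

Fix $m\geq1$. By the definition of $R$, there are pairwise disjoint finite sets $Z_{r,l}\subseteq A\setminus D$, for $r\in R\setminus\{0\}$ and $1\leq l\leq m$, such that $r$ is a signed sum of the elements of $Z_{r,l}$. Equivalently, $r=\Sigma(Z_{r,l})-2\Sigma(J)$ for some $J\subseteq Z_{r,l}$. Let $Z$ be the union of these sets, and let $L:=\langle Z\rangle+N$, a finite subgroup.

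Consider a coset $\Gamma$ of $L$ that meets $M$. It meets $T$, so it contains $\Sigma(F_0)$ for some finite $F_0\subseteq A\setminus(D\cup Z)$. Choose $F\subseteq Z$ uniformly at random, and put $x:=\Sigma(F_0\cup F)\in T$. The map $F\mapsto\pi(\Sigma(F))$ is an $\F_2$-linear surjection onto $\pi(L)$. Hence $x+N$ is uniformly distributed among the cosets of $N$ in $\Gamma$.

Replacing $F$ by $F\triangle Z_{r,l}$ shows that
\[
x+\Sigma(Z_{r,l})-2\Sigma(F\cap Z_{r,l})\in T.
\]
Apply Lemma~\ref{lem:olson} to the sequence $(2a)_{a\in Z_{r,l}}$ in $N$. The displayed element equals $x+r$ with probability at least $2^{-|N|}$, and these events are independent for different $l$. So $x+R\subseteq T$ with probability at least $1-\eta_m$, where $\eta_m:=|N|(1-2^{-|N|})^m$. When this happens, $x+N$ misses $M$, by \eqref{eq:fibre}. Thus $M$ occupies a proportion at most $\eta_m$ of every coset of $L$. By \eqref{eq:average}, its upper density is at most $\eta_m$, and we let $m\to\infty$.

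\textsc{Step 2.} Since $\PP(A)=\PP(D)+T$, the set $(\PP(A)+R)\setminus\PP(A)$ lies in $\PP(D)+M$ and has density zero. It remains to compute the density of $\PP(A)+R$.

The set $\pi(T)$ is the span of $\pi(A\setminus D)$. If it has infinite codimension, then $\PP(A)$ lies in a subgroup of infinite index and has density $0$. Suppose that it has finite codimension. Choose $B\subseteq A\setminus D$ that is mapped bijectively onto a basis of $\pi(T)$. Then $\pi(\PP(B))=\pi(T)$, and \eqref{eq:fibre} gives $T+R=\PP(B)+R$.

Choose a finite subspace $U_0\supseteq\pi(D)$ with $U_0+\pi(T)=V$, and a finite $B_0\subseteq B$ with $U_0\cap\pi(T)\subseteq\Span\pi(B_0)$. For $U:=U_0+\Span\pi(B_0)$, we have $V=U\oplus\Span\pi(B\setminus B_0)$. Put $H:=\pi^{-1}(U)$ and $C:=D\cup B_0\cup R\subseteq H$. Then $\PP(C)=\PP(D\cup B_0)+R$, so
\[
\PP(A)+R=\PP(C)+\PP(B\setminus B_0).
\]
The set $\PP(B\setminus B_0)$ is a transversal of the finite subgroup $H$. So $\PP(A)+R$ has exactly $|\PP(C)|$ points in every coset of $H$. By \eqref{eq:average}, its density along every F{\o}lner sequence is $|\PP(C)|/|H|$.

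Conversely, let $H$ and $C$ be as in the theorem, and let $B'$ consist of one lift of each vector in a basis of $G/H$. Then $\PP(C\cup B')$ has exactly $|\PP(C)|$ points in every coset of $H$. The value $0$ is attained by $A=\varnothing$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sequences}}\label{sec:sequences}

In this section, densities are taken along a strictly increasing filtration $G_\bullet$. For $i\geq2$, write
\[
\Delta_i:=G_i\setminus G_{i-1},\qquad Q_i:=G_i/G_{i-1}.
\]

\subsection{Following a given sequence}

Fix $X\subseteq G$. A model $(C,T)$ representing $S$ is \emph{$\eps$-accurate at level $n$} if
\[
C\cup T\subseteq G_n,\qquad|d_n(S)-d_n(X)|\leq\eps,\qquad2|\PP(C)|\leq\eps|G_n|.
\]

\begin{lemma}\label{lem:follow}
Assume condition \textup{(ii)} of Theorem~\ref{thm:sequences}. Let $(C,T)$ represent $S$ and be $\eps$-accurate at level $n$. Let $t\in T$ and $0<\eps'\leq\eps$. There are $j>n$ and a model $(C',T')$, representing a set $S'$ and $\eps'$-accurate at level $j$, such that
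\[
C\subseteq C',\qquad\PP(C)+t\subseteq\PP(C'),\qquad S'\cap G_n=S,
\]
and $|d_i(S')-d_i(X)|\leq2\eps$ for $n\leq i\leq j$.
\end{lemma}

\begin{proof}
Put $P:=\PP(C)$ and $M:=\eps|G_n|$. We first find $J\subseteq G\setminus G_n$ such that the sets $\widehat T:=T\cup(J+\{0,t\})$ and $\widehat S:=P+\widehat T$ satisfy
\begin{equation}\label{eq:free}
\bigl||\widehat S\cap G_i|-|X\cap G_i|\bigr|\leq M\qquad(i\geq n).
\end{equation}
We choose $J\cap\Delta_i$ successively for $i>n$. Adding a point of $\Delta_i$ to $J$ adds at most $2|P|\leq M$ points to $\widehat S$, all in $\Delta_i$. As the points of $\Delta_i$ are added one at a time, $|\widehat S\cap G_i|$ rises from $|\widehat S\cap G_{i-1}|$ to $|\widehat S\cap G_{i-1}|+|\Delta_i|$. By \eqref{eq:free} at level $i-1$, the target $|X\cap G_i|$ lies in this range or within $M$ of one of its ends. So we can stop at a moment when \eqref{eq:free} holds at level $i$.

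In any run of $k$ consecutive levels, some level $j$ has $d_j(X)\geq d_{j-1}(X)-1/k$. Condition (ii) therefore allows us to let $j\to\infty$ along a sequence of one of two kinds:
\begin{enumerate}
\item[1.] $j$ is nonexceptional, and either $|Q_j|\to\infty$ or $d_j(X)\geq d_{j-1}(X)-o(1)$;
\item[2.] $2Q_j=0$ and $|Q_j|\to\infty$.
\end{enumerate}
In each case we shall choose a set $Z\subseteq\Delta_j$ with $|Z|\leq3$ and $\Sigma(Z)=t$, and a set $T_0\subseteq G_j$ containing $0$. Writing
\[
S_0:=P+\PP(Z)+T_0,\qquad\Omega:=\{y\in G_j:\ y+\PP(Z)\subseteq\Delta_j\},
\]
we require the following.
\begin{enumerate}
\item[(a)] $S_0\cap G_{j-1}=(\widehat S\cap G_{j-1})\cup R$, where $R\cap G_n=\varnothing$ and $d_i(R)\leq\eps$ for all $i$.
\item[(b)] $d_j(S_0)\leq d_j(X)+o(1)$.
\item[(c)] $\Omega+\PP(Z)$ contains all but $o(|G_j|)$ points of $\Delta_j$.
\end{enumerate}
These properties suffice. Put $C':=C\cup Z$, and add the points of $\Omega$ to $T_0$ one at a time. Each addition enlarges the represented set by at most $8|P|$ points, all in $\Delta_j$. By (b), its density at level $j$ starts at most at $d_j(X)+o(1)$. By (a), (c) and \eqref{eq:free}, it ends at least at $d_j(X)-o(1)$. Some intermediate set $T'$ therefore gives $d_j(S')=d_j(X)+o(1)$. For large $j$, this model is $\eps'$-accurate at level $j$. The assertions about lower levels follow from (a) and \eqref{eq:free}.

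\textsc{Case 1.} We use bars for images in $Q_j$. If some $\bar e$ has order at least $4$, put $Z:=\{-e,e+t\}$. Otherwise $Q_j$ has exponent $2$ or $3$. As $j$ is nonexceptional, it is then an $\F_3$-vector space of dimension at least $2$. In this case choose independent $\bar e,\bar f$, and put $Z:=\{-e,-f,e+f+t\}$. For both choices,
\[
2^{|Z|}\leq|Q_j|,\qquad\PP(Z)\cap G_{j-1}=\{0,t\},\qquad\PP(Z)\cap(G_{j-1}-e)=\{-e\}.
\]
Let $T_0:=\{0\}\cup\bigl(e+(\widehat T\cap G_{j-1})\bigr)$. Then (a) holds with $R=\varnothing$. Also $|S_0|\leq2^{|Z|}\bigl(|P|+|\widehat S\cap G_{j-1}|\bigr)$, so
\[
d_j(S_0)\leq\frac{2^{|Z|}}{|Q_j|}\,d_{j-1}(X)+o(1).
\]
This gives (b).

Let $Y$ be the image of $\PP(Z)$ in $Q_j$. It is either the three-element set $\{0,\pm\bar e\}$, which is not a subgroup, or a seven-element subset of a $3$-group. So no nonzero translation preserves $Y$. Given $g\in Q_j\setminus\{0\}$, choose $y\in Y$ with $y-g\notin Y$. The translate $Y+g-y$ contains $g$ but not $0$. Since $\Omega$ is a union of cosets of $G_{j-1}$, it follows that $\Omega+\PP(Z)=\Delta_j$. This gives (c).

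\textsc{Case 2.} Fix $k>n$ with $|G_n|\leq\eps|G_k|$, and $f\in G$ with $2f\notin G_k$. For large $j$ we have $f\in G_{j-1}$. Take any $e_0\in\Delta_j$. At least one $e\in\{e_0,e_0+f\}$ satisfies $2e\notin G_k$. Put
\[
Z:=\{-e,e+t\},\qquad T_0:=\{0\}\cup(e+T)\cup(J\cap G_{j-1}).
\]
The two elements of $Z$ are distinct, since $t\in G_k$. As $2e\in G_{j-1}$, we have
\[
(\PP(Z)+T_0)\cap G_{j-1}=(\widehat T\cap G_{j-1})\cup(2e+t+T).
\]
The set $R:=2e+t+S$ misses $G_k$ and has at most $|G_n|$ elements, so (a) holds. The set $S_0$ lies in the subgroup $G_{j-1}+\{0,e\}$, whose density in $G_j$ is $2/|Q_j|=o(1)$, and $\Omega$ is the complement of this subgroup in $G_j$. This gives (b) and (c).
\end{proof}

\subsection{An obstruction at exceptional levels}

\begin{lemma}\label{lem:obstruction}
Suppose that the indices $|Q_i|$ are bounded. Let $I$ be an infinite set of exceptional levels with bounded gaps, and let $X:=\bigcup_{i\in I}\Delta_i$. If
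\[
\limsup_{i\in I,\ i\to\infty}d_{i-1}(X)<\frac13,
\]
then no $A\subseteq G$ satisfies $d_i(\PP(A))-d_i(X)\to0$.
\end{lemma}

\begin{proof}
Suppose that $S:=\PP(A)$ satisfies $d_i(S)-d_i(X)\to0$. Since the indices and the gaps of $I$ are bounded,
\begin{equation}\label{eq:shell}
\liminf_{i\to\infty}d_i(S)>0,\qquad|S\cap\Delta_i|=|X\cap\Delta_i|+o(|G_{i-1}|).
\end{equation}

Let $i\notin I$, and suppose that $a\in A\cap\Delta_i$. For every $x\in S$, one of $x\pm a$ lies in $S$. Hence $|S\cap G_{i-1}|\leq2|S\cap\Delta_i|$. For large $i$, this contradicts \eqref{eq:shell}.

Now let $i\in I$. Suppose that $A\cap\Delta_i$ contains a set $Z$, where $Z=\{a\}$ if $2Q_i=0$, and $Z=\{a,b\}$ with $a\neq b$ if $|Q_i|=3$. In both cases, the image of $\PP(Z)$ in $Q_i$ is the subgroup generated by the image of $a$. Write any $x\in S\cap(a+G_{i-1})$ as $y+p$, with $y\in\PP(A\setminus Z)$ and $p\in\PP(Z)$. The image of $y$ lies in the same subgroup, so there is $p'\in\PP(Z)$ with $y+p'\in S\cap G_{i-1}$. The difference $p-p'$ belongs to
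\[
\bigl(\PP(Z)-\PP(Z)\bigr)\cap(a+G_{i-1}).
\]
This set has at most three elements. Indeed, it lies in $\{\pm a\}$ in the first case, while in the second case exactly three of the nine expressions $ua+vb$ with $u,v\in\{-1,0,1\}$ fall in each coset of $G_{i-1}$ in $G_i$. Together with \eqref{eq:shell}, this gives
\[
(1-o(1))|G_{i-1}|\leq|S\cap(a+G_{i-1})|\leq3|S\cap G_{i-1}|.
\]
For large $i$, this contradicts the hypothesis on $X$.

We conclude that, for large $i$, the set $A\cap\Delta_i$ is empty unless $|Q_i|=3$, in which case it has at most one element. A sum using an element of $A\setminus G_i$ then has a unique summand of highest level, so it lies outside $G_i$. Thus $|S\cap G_i|\leq2^{|A\cap G_i|}$ for large $i$. Each further level multiplies $2^{|A\cap G_i|}/|G_i|$ by at most $2/3$. Hence $d_i(S)\to0$, contrary to \eqref{eq:shell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
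Assume (ii), and let $X\subseteq G$. Enumerate $G$ level by level, so that $g_m\in G_m$. The model $(C_1,T_1):=(\varnothing,\{0\})$ is $2$-accurate at level $n_1:=1$. Suppose that $(C_m,T_m)$ represents $S_m$ and is $(2/m)$-accurate at level $n_m\geq m$. If $g_m\in S_m$, choose $t\in T_m$ with $g_m\in\PP(C_m)+t$. Otherwise let $t:=0$. Lemma~\ref{lem:follow} gives a model $(C_{m+1},T_{m+1})$ that is $(2/(m+1))$-accurate at a level $n_{m+1}>n_m$. By Lemma~\ref{lem:limit} with $W_m:=G_{n_m}$, the set $A:=\bigcup_mC_m$ satisfies
\[
|d_i(\PP(A))-d_i(X)|\leq\frac4m\qquad(n_m\leq i\leq n_{m+1}).
\]
This proves (i).

Now assume that (ii) fails. If $2G$ is finite, then $d_i(\PP(A))$ always converges, by Theorem~\ref{thm:finite}. On the other hand, $X:=\bigcup_{k\geq2}\Delta_{k^2}$ has lower density $0$ and upper density at least $1/2$, so (i) fails. If $2G$ is infinite, then the indices are bounded, and the exceptional levels form an infinite set with bounded gaps. Choose an infinite subset $I$ of these levels whose gaps are bounded and at least $3$. For $X:=\bigcup_{i\in I}\Delta_i$ and large $i\in I$, we have $d_{i-1}(X)\leq|G_{i-3}|/|G_{i-1}|\leq1/4$. Lemma~\ref{lem:obstruction} shows that (i) fails.
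\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Three groups}

The first two examples are the filtered groups of \cite[Section~8]{HPX26}.

Let $G=(\Z/m\Z)[t]$ with $m\geq3$, filtered by degree. Here $q=m$. By Theorem~\ref{thm:main}, the set $\{a,1-a\}$ with $0\leq a<1/2$ occurs as a limit set exactly when $a\geq1/(m+1)$. By Theorem~\ref{thm:sequences}, subset sums reproduce all density sequences exactly when $m\geq4$.

Let $G=\mathbb Q/\Z$. Every prime divides the order of some $G_i$, so every filtration has unbounded indices. Hence every nonempty closed subset of $[0,1]$ occurs along every filtration. For $G_i=(i!)^{-1}\Z/\Z$, more is true. Given any sequence $(\gamma_i)$ in $[0,1]$, choose $X$ with $|X\cap\Delta_i|=\lfloor\gamma_i|\Delta_i|\rfloor$. Theorem~\ref{thm:sequences} then gives $A$ with $d_i(\PP(A))-\gamma_i\to0$.

Let $G=\Z$ and $\Phi_i=[-\lambda^i,\lambda^i]\cap\Z$, where $\lambda>1$, so that $q=\lambda$. The middle-thirds Cantor set is symmetric about $1/2$, and its gaps have the form $\bigl((3k+1)3^{-n},(3k+2)3^{-n}\bigr)$. It therefore satisfies \eqref{eq:gap} exactly when $q\geq2$. So it occurs as a limit set exactly when $\lambda\geq2$.

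\subsection{A F{\o}lner sequence that is not increasing}\label{sec:nonnested}

Let $G=\bigoplus_{n\geq1}\Z/3\Z$, with the coordinate filtration. Let $X$ and $X'$ be the unions of the sets $\Delta_i$ over even and odd $i\geq2$, respectively. Split each $\Delta_i$ into cosets of $G_{\lfloor i/2\rfloor}$. List the cosets making up $X$ level by level, and let $\Psi_k$ be the union of the first $k$ of them. Each $g\in G$ preserves all but finitely many of these cosets, so $\Psi$ is a F{\o}lner sequence. It is increasing, it has $q(\Psi)=1$, and every set $X\cap G_i$ with $i\geq2$ is one of its terms. Define $\Psi'$ from $X'$ in the same way, and let $\Phi$ interleave $\Psi$ and $\Psi'$.

The densities of $X$ along $\Phi$ have limit set $\{0,1\}$. Suppose that $\LL_\Phi(A)=\{0,1\}$. By Theorem~\ref{thm:main}, both $\LL_\Psi(A)$ and $\LL_{\Psi'}(A)$ are intervals, so one is $\{0\}$ and the other is $\{1\}$. Along the filtration, $\PP(A)$ then differs from $X$ or from $X'$ by a set of density zero. Both possibilities contradict Lemma~\ref{lem:obstruction}, since the upper limit in that lemma equals $1/4$ for both sets. Thus (ii) of Theorem~\ref{thm:main} does not imply (i) for general F{\o}lner sequences.

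\section{An open question}\label{sec:question}

When $2G$ is infinite and the conditions of Theorem~\ref{thm:sequences} fail, we know all limit sets, but we have not determined all density sequences. A basic case is the following.

\begin{question}
Let $G=\bigoplus_{n\geq1}\Z/3\Z$, with the coordinate filtration. For which sequences $(\gamma_i)$ in $[0,1]$ is there a set $A\subseteq G$ with $d_i(\PP(A))-\gamma_i\to0$?
\end{question}

\end{document}
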